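# A short proof of Yagasaki's classification of spaces of embeddings into surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yagasaki determined the homotopy type of each component of the space of topological embeddings of a compact connected polyhedron into a surface. We give a short proof of the whole classification. Up to homotopy, each component is a covering space of the unit tangent bundle, and the covering is identified by following one point of the polyhedron. The proof does not use the known homotopy types of homeomorphism groups of surfaces. For closed surfaces it recovers them.

## 1. Introduction

Let $M$ be a connected triangulated surface. It may be noncompact or nonorientable, and it may have boundary. Let $X\subset M$ be a compact connected subpolyhedron with more than one point. Write $\operatorname{Emb}(X,M)$ for the space of topological embeddings with the compact-open topology, and let $E$ be the component of the inclusion. Put
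$$G=\operatorname{im}(\pi_1X\to\pi_1M).$$
Let $STM$ be the unit tangent bundle and $M^{\rm or}$ the orientation double cover. Write $T^2$, $K^2$, $P^2$ for the torus, Klein bottle and projective plane.

**Theorem 1** (Yagasaki [Y3, Theorems 1.1–1.3]).

1. *Suppose $G$ is not cyclic. Then $E\simeq T^2$ if $M\cong T^2$, $E\simeq S^1$ if $M\cong K^2$, and $E$ is contractible otherwise.*
2. *Suppose $G$ is cyclic and nontrivial.*
   - *If $M\not\cong P^2,T^2,K^2$, then $E\simeq S^1$.*
   - *If $M\cong T^2$, then $E\simeq T^2$.*
   - *If $M\cong K^2$, then $E\simeq T^2$ when $X$ lies in a nonseparating annulus, and $E\simeq S^1$ otherwise.*
   - *If $M\cong P^2$, then $E\simeq SO(3)/\mathbb Z_2$ when $X$ is a circle (necessarily one-sided), and $E\simeq SO(3)$ otherwise.*
3. *Suppose $G=1$. Then $E\simeq STM$ if $X$ is an arc or $M$ is orientable, and $E\simeq ST(M^{\rm or})$ otherwise.*

Unlike [Y3], we allow $X=M$ to be a closed surface. That case is the theorem of Kneser [K] and Hamstrom [Ham] on the identity component of $\operatorname{Homeo}(M)$.

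### Previous work

To my knowledge, [Y3] contains the only previous proof of the full classification. It starts from the local theory of embedding spaces in [Y1]. It also uses the homotopy types of homeomorphism groups of compact and noncompact surfaces [Ham, S, Y2] and a relative isotopy theorem from [Y2].

The proof first compares $X$ with its regular neighbourhood and then treats the three parts separately. Part 2 requires a case analysis of wedges of circles. Part 3 requires canonical conformal extensions of planar embeddings, their $O(2)$-equivariance, and fibrewise deformation retractions.

In related recent work, Gelnett [Ge] uses conformal maps to study unparametrized null-homotopic circles in nonpositively curved surfaces.

### What is new

The contribution of this paper is the proof. All three parts are deduced from one statement.

**Theorem 2.** *Suppose $\partial M=\emptyset$.*

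*(a) $\operatorname{Emb}([0,1],M)\simeq STM$.*

*(b) For every polygonal arc $I\subset X$, the restriction map $\operatorname{res}:E\to\operatorname{Emb}(I,M)$ is injective on $\pi_1$ and bijective on $\pi_k$ for $k\ge2$.*

Of the ingredients listed above, we keep only the local theory of [Y1]. That theory is itself proved with conformal maps, but we make no further use of them. Our other tools are the Alexander trick and textbook topology.

The main step, Lemma 4, adapts to topological arcs a covering argument that Gramain [Gr] used for smooth arcs; see also [Hat, Appendix B]. We apply it to a puncture rather than to a deleted disc. As a result, the homotopy type of the space of embedded discs is not needed as an input.

The exponential map and centralizers are used below as in [Y3]. The winding numbers in Lemma 6 are a standard device in surface dynamics.

## 2. Tools

A subscript $K$ on $\operatorname{Emb}$ or $\operatorname{Homeo}$ means that $K$ is fixed pointwise. "Fibration" means Serre fibration. Spaces of arcs consist of parametrized arcs, that is, embeddings of an interval. Let $D\subset\mathbb C$ be the closed unit disc and $D^\circ$ its interior.

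**(T1) Local theory** [Y1, Theorems 1.1 and 1.2]. *Let $K\subset L$ be compact subpolyhedra, not necessarily connected, of a surface $M$ without boundary. Every $f\in\operatorname{Emb}_K(L,M)$ has a neighbourhood on which there is a continuous map $g\mapsto\varphi(g)\in\operatorname{Homeo}_K(M)$ with $\varphi(g)\circ f=g$ and $\varphi(f)=\mathrm{id}$. If $\dim L\ge1$, then $\operatorname{Emb}(L,M)$ is an ANR.*

Consequently, for subpolyhedra $K\subset L'\subset L$, the restriction maps
$$\operatorname{Homeo}_K(M)\to\operatorname{Emb}_K(L,M)\to\operatorname{Emb}_K(L',M)$$
are locally trivial, with possibly empty fibres. In particular they are fibrations. Also, $E$ is path connected and has the homotopy type of a CW complex, so it suffices to determine its weak homotopy type.

**(T2) The Alexander trick.** Put $h_t(z)=t\,h(z/t)$ for $|z|<t$ and $h_t(z)=z$ otherwise. This contracts $\operatorname{Homeo}_{\partial D}(D)$. The same formula contracts the subgroup fixing the radius $[0,1]$ pointwise.

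**(T3) Elementary surface topology** (see, for example, [Ep, Mo]). We use the classification of compact surfaces and the following facts.

- By the Schoenflies theorem, $\operatorname{Homeo}_{\partial D}(D)$ acts transitively on arcs in $D^\circ$, and on arcs in $D^\circ\cup\{1\}$ that start at $1$.
- A simply connected surface whose boundary is a single line is a closed half-plane.
- A boundary circle of a connected surface other than a disc is $\pi_1$-injective.
- A connected surface without boundary, other than $S^2$ and $P^2$, is covered by the plane and has torsion-free fundamental group. If it is also not $T^2$ or $K^2$, that group is free or a closed hyperbolic surface group. Every nontrivial element then has infinite cyclic centralizer.

**Removing the boundary.** Let $M'$ be $M$ with an open collar attached to its boundary. There is an isotopy of embeddings $k_t:M'\to M'$ with $k_0=\mathrm{id}$, $k_t(M)\subset M$ and $k_1(M')\subset M$. Hence $\operatorname{Emb}(X,M)\subset\operatorname{Emb}(X,M')$ is a homotopy equivalence. Passing to $M'$ changes neither the cases nor the homotopy types in Theorem 1. From now on we assume $\partial M=\emptyset$.

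## 3. Three lemmas on arcs

Let $V$ be a surface without boundary. Call $p$ a *corner* attached to $V$ if $V\cup\{p\}$ is a metrizable space in which $p$ has an open neighbourhood homeomorphic to $D^\circ\cup\{1\}$, with $p$ corresponding to $1$.

Corners arise as follows. Let $Y\subset M$ be a finite polygonal graph without isolated points, and let $p\in Y$. A small closed disc about $p$ meets $Y$ in finitely many radii. These cut its interior into open *sectors*. Choose one, and rescale its polar coordinates so that it is
$$\{0<r<1,\ |\theta|<1\}.$$
Let $V$ be the component of $M\setminus Y$ containing this sector. Attach $p$ to $V$ as a corner, taking as basic neighbourhoods the sets $\{p\}\cup\{r<\varepsilon\}$ in the chosen sector.

An arc that starts at $p$ and then avoids $Y$ leaves $p$ through a definite sector. All nearby such arcs leave through the same sector. Those using the chosen sector form exactly the space of arcs in $V\cup\{p\}$ starting at $p$. The two topologies agree, because an initial segment that stays close to $p$ cannot change sectors. The same remarks apply at both ends of an arc with both endpoints on $Y$.

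**Lemma 3 (one end fixed).** *If $p$ is a corner attached to $V$, then the space $W$ of arcs in $V\cup\{p\}$ starting at $p$ is weakly contractible.*

*Proof.* Replacing $w(s)$ by $w(ts)$, with $t$ decreasing from $1$ to a small $\varepsilon>0$, deforms any compact family of arcs into a given neighbourhood of $p$. So it suffices to treat $D^\circ\cup\{1\}$. In that case, by (T1) and (T3), restriction to the radius $[0,1]$ is a surjective fibration
$$\operatorname{Homeo}_{\partial D}(D)=\operatorname{Emb}_{\partial D}(D,\mathbb C)\longrightarrow W .$$
Its total space and fibre are contractible by (T2). ∎

**Lemma 4 (both ends fixed).** *Choose disjoint sectors at distinct points $p,q\in Y$, lying in the same component $V$ of $M\setminus Y$. Let $A$ be the space of arcs from $p$ to $q$ in $V\cup\{p,q\}$. Then each path component of $A$ is weakly contractible. Two members of $A$ that are homotopic as paths rel endpoints lie in the same path component.*

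*Proof.* **Step 1: make $q$ an interior point.** Glue an open unit disc $Q$ to $V$ by identifying the sector at $q$ with $\{0<r<1,\ |\theta|<1\}\subset Q$. Identify $q$ with the centre of $Q$. The result is a connected surface $V^+$ without boundary, with the corner $p$ still attached. It is noncompact, hence aspherical.

Let $A^+\supset A$ be the space of arcs from $p$ to $q$ in $V^+\cup\{p\}$. It is the fibre of the endpoint map $W\to V^+$, where $W$ is the space of Lemma 3 for $V^+$. This map is locally trivial, since an endpoint can be moved by homeomorphisms supported in a disc.

Compare it with the path fibration over $V^+\cup\{p\}\simeq V^+$. Both total spaces are weakly contractible. Therefore the inclusion of $A^+$ in the space of all paths from $p$ to $q$ is a weak equivalence. Since $V^+$ is aspherical, both assertions of the lemma hold for $A^+$.

It now suffices to show that $A\to A^+$ is injective on every $\pi_k$, including $\pi_0$. We do this by constructing a homotopy retraction.

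**Step 2: unwrap the puncture.** Let $\overline V\subset V^+\setminus\{q\}$ be $V$ together with the two open radii $\theta=\pm1$ of $Q$. Then $V^+\setminus\{q\}$ is $\overline V$ with a band attached along these radii. Hence
$$\pi_1(V^+\setminus\{q\})=\pi_1V*\mathbb Z,$$
where the base point is in the sector at $q$ and $\mathbb Z=\pi_1(Q\setminus\{q\})$.

Let $U$ be the covering space corresponding to $\pi_1V$. It contains a copy of $\overline V$. Since $\pi_1V\cap\mathbb Z=1$, the component over $Q\setminus\{q\}$ that meets this copy is the universal cover
$$\widetilde Q=\{0<r<1,\ \theta\in\mathbb R\}.$$

The set $Z=\overline V\cup\{(r,\theta)\in\widetilde Q:r\le\frac12\}$ is closed in $U$. It is a subsurface bounded by two lines, and it carries all of $\pi_1U$. By van Kampen's theorem, each line cuts off a simply connected piece of $U$. By (T3), these two pieces are half-planes.

In $V\cup\widetilde Q$ the same two lines also cut off half-planes, namely $\{\frac12\le r<1,\ \pm\theta\ge1\}$. So there is a homeomorphism $U\to V\cup\widetilde Q$ fixing $Z$ pointwise.

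Follow it by the map $V\cup\widetilde Q\to V$ that compresses the angle,
$$(r,\theta)\longmapsto\Bigl(r,\ \operatorname{sgn}(\theta)\bigl[r+(1-r)\tanh(|\theta|-r)\bigr]\Bigr)\qquad\text{for }|\theta|\ge r,$$
and is the identity elsewhere. The composite is a continuous injection $j:U\to V$. It fixes the sector at $p$ and preserves $r$ on $\{r\le\frac12\}\subset\widetilde Q$. Interpolating $\theta$ linearly joins $j|_V$ to the identity through injections of $V$. This homotopy extends to $V\cup\{p,q\}$, fixing $p$ and $q$.

**Step 3: retract.** For $\alpha\in A^+$, let $\widetilde\alpha$ be the lift of $\alpha|_{(0,1)}$ to $U$ that begins in the copy of $V$. Its tail lies in a single component over $Q\setminus\{q\}$, and this component is locally constant in $\alpha$. So the arcs whose tail lies in $\widetilde Q$ form an open and closed set $A'\subset A^+$. It contains $A$.

For $\alpha\in A'$, let $R(\alpha)$ be $j\circ\widetilde\alpha$ with the endpoints $p,q$ added. Near the start, $R(\alpha)$ equals $\alpha$. Near the end, it has the same coordinate $r$ as $\alpha$. Both statements hold on parameter intervals that can be chosen locally independent of $\alpha$. On the compact interval in between, lifting is continuous in $\alpha$.

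Thus $R:A'\to A$ is well defined and continuous. By the end of Step 2, $R|_A$ is homotopic to the identity. This gives the required injectivity. ∎

**Lemma 5 (no end fixed).** *Let $F$ be the space of arcs in $D^\circ$. The map $\delta:F\to S^1$, giving the direction from the initial point to the terminal point, is a weak equivalence.*

*Proof.* By (T3), $F$ is path connected. Parametrize its arcs by $J=[0,\frac12]$. Let $W$ be the space of embeddings $w:[0,1]\to D^\circ\cup\{1\}$ with $w(1)=1$. It is weakly contractible by Lemma 3.

Restriction $W\to F$ is a fibration by (T1). Its fibre over the inclusion of $J$ is the space $A$ of Lemma 4 for
$$Y=\partial D\cup J,\qquad V=D^\circ\setminus J,\qquad p=\tfrac12,\quad q=1.$$
Hence $\pi_kF=0$ for $k\ge2$. Rotating $J$ shows that $\delta$ is surjective on $\pi_1$.

For injectivity, take a loop in $F$, based at the inclusion, on which $\delta$ has degree zero. Lift it to a path $w_t$ in $W$, and consider
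$$(s,t)\longmapsto w_t(s)-w_t(0)\in\mathbb C\setminus\{0\},\qquad \tfrac12\le s\le1,\quad 0\le t\le1.$$
The side $s=\frac12$ is a null-homotopic loop by assumption. The side $s=1$ is null-homotopic because it lies in the right half-plane.

So the restrictions of $w_0$ and $w_1$ to $[\frac12,1]$ are homotopic rel endpoints in $\mathbb C\setminus\{0\}$. The inclusion $V\cup\{p,q\}\subset\mathbb C\setminus\{0\}$ is a homotopy equivalence, so by Lemma 4 they lie in the same path component of $A$. Our loop therefore comes from $\pi_1W=1$. ∎

## 4. Proof of Theorem 2

**(a)** Give $M$ a smooth structure and a Riemannian metric. Choose a continuous function $\rho>0$ so small that
$$e_y(v)=\exp_y(\rho(y)v)$$
embeds the unit disc of $T_yM$ for every $y\in M$. Define
$$\sigma:STM\to\operatorname{Emb}([0,1],M),\qquad \sigma(v)(s)=e_y(sv/2)\quad(v\in T_yM,\ |v|=1).$$
This is a map of fibrations over $M$, where an arc is sent to its initial point.

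By shrinking arcs as in Lemma 3, the fibre of $\operatorname{Emb}([0,1],M)$ over $y$ is weakly equivalent to its subspace of arcs in the open disc $e_y(\{|v|<1\})$. That subspace is a fibre of the initial-point map $F\to D^\circ$. By Lemma 5, $\delta$ maps it to $S^1$ by a weak equivalence. On the unit circle of $T_yM$, the composite $\delta\sigma$ is the identity. So $\sigma$ is a weak equivalence on fibres, hence on total spaces.

**(b)** Triangulate $X$ with $I$ as a subcomplex. Build $X$ from $I$ one simplex at a time: first add the remaining edges, keeping the complex connected, and then add the triangles. Each step $Y\subset Y\cup\tau$ gives a fibration
$$\operatorname{Emb}_Y(Y\cup\tau,M)\longrightarrow\operatorname{Emb}(Y\cup\tau,M)\longrightarrow\operatorname{Emb}(Y,M).$$
In the fibre, the path component of the inclusion is weakly contractible:

- If $\tau$ is an edge with one end in $Y$, this is Lemma 3.
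- If $\tau$ is an edge with both ends in $Y$, this is Lemma 4.
- If $\tau$ is a triangle, an embedding that fixes $\partial\tau$ sends the interior of $\tau$ onto a component of $M\setminus\partial\tau$, by invariance of domain. So the path component is $\operatorname{Homeo}_{\partial\tau}(\tau)$, and (T2) applies.

By the exact sequence, each restriction map is injective on $\pi_1$ and bijective on the higher homotopy groups. The same holds for their composite. ∎

## 5. Proof of Theorem 1

It remains to find the subgroup $\pi_1E\subset\pi_1STM$. We use two standard constructions.

**Tracks.** Fix $x\in X$. The *track* of a loop $f_t$ in $E$, based at the inclusion, is the loop $f_t(x)$ in $M$. Moving $x$ along a path in $X$ changes tracks only by the corresponding change of base point. Let $\Gamma\subset\pi_1(M,x)$ be the group of classes of tracks.

By (T1), the loop $f_t$ extends to an isotopy $h_t$ of $M$ with $h_0=\mathrm{id}$ and $h_1|_X=\mathrm{id}$. The map $h_1$ acts on $\pi_1(M,x)$ as conjugation by the track. Since it fixes $X$, **$\Gamma$ centralizes $G$**. Also, $h_1$ preserves the local orientation at $x$ exactly when the track is an orientation-preserving loop.

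**The subsurface $N$.** Take a regular neighbourhood of $X$ and add all complementary pieces that are compact discs. This gives a compact connected subsurface $N$, containing $X$ in its interior, whose fundamental group maps onto $G$.

The map $\pi_1N\to\pi_1M$ is injective. This is clear if $N$ is a disc or $N=M$. Otherwise no piece of $M$ cut along $\partial N$ is a disc, so injectivity follows from (T3) and van Kampen's theorem. Thus $\pi_1N\cong G$.

### 5.1. The case of finite $G$

Here $M$ is $S^2$ or $P^2$, or else $G=1$ and $N$ is a disc.

Let $P$ be the component of the identity in the space of linear isometries $L:T_xM\to T_yM$, where $y$ ranges over $M$. Fix a unit vector $v\in T_xM$, and define $\mathrm{pr}:P\to STM$ by $\mathrm{pr}(L)=Lv$. If $M$ is orientable, $\mathrm{pr}$ is a homeomorphism. Otherwise it is the double cover $ST(M^{\rm or})\to STM$. In both cases the image of $\pi_1P$ consists of the classes whose projection to $M$ preserves orientation.

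Define $\lambda:P\to E$ as follows.

- If $M$ is $S^2$ or $P^2$, use the round metric and constant $\rho$. Each $L\in P$ is the derivative of a unique rotation $g_L$, so $P\cong SO(3)$. Put $\lambda(L)=g_L|_X$.
- Otherwise, shrink the disc $N$ towards $x$. This joins the inclusion of $X$ to an embedding $e_x\circ\psi$, where $\psi$ embeds $X$ in the open unit disc of $T_xM$ and $\psi(x)=0$. Put $\lambda(L)=e_y\circ L\circ\psi$.

Choose a polygonal arc $I\subset X$ starting at $x$, and identify it with $[0,1]$. Then
$$\operatorname{res}\circ\lambda\simeq\sigma\circ\mathrm{pr}.$$
In the first case the homotopy comes from a path joining the arc $I$ to $\sigma(v)$, which exists by Theorem 2(a). In the second it comes from a path in $F$ joining $\psi|_I$ to $s\mapsto sv/2$.

By Theorem 2, both $\lambda$ and $\operatorname{res}$ are therefore bijective on $\pi_k$ for $k\ge2$. They induce inclusions
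$$\pi_1P\subset\pi_1E\subset\pi_1STM$$
of total index at most two. Hence **$E\simeq P$ if all tracks preserve orientation, and $E\simeq STM$ otherwise.**

This settles the case of orientable $M$, and Theorem 2(a) settles the case of an arc. Suppose now that $M$ is nonorientable and $X$ is not an arc. Then $X$ is a circle or contains a triod (a cone on three points).

- *$X$ contains a triod.* Take $x$ to be its centre. Since $h_1$ fixes the three legs, it preserves their cyclic order, hence the local orientation at $x$. So $E\simeq P$.
- *$X$ is a null-homotopic circle.* It bounds a disc, which is unique because $M\not\cong S^2$. The map $h_1$ preserves this disc and fixes its boundary, so it preserves the local orientation at $x$. Again $E\simeq P$.
- *$X$ is an essential circle.* Then $M\cong P^2$. Rotating $X$ once along itself gives an orientation-reversing track. So $E\simeq STP^2=SO(3)/\mathbb Z_2$.

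Here $P=ST(M^{\rm or})$, which is $SO(3)$ when $M\cong P^2$. This proves part 3 and the projective case of part 2.

### 5.2. The case of infinite $G$

Identify the universal cover of $M$ with $\mathbb C$ by a homeomorphism. The circle bundle $STM$ is aspherical, so $E$ is aspherical by Theorem 2.

**Lemma 6.** *The track homomorphism $\pi_1E\to\Gamma$ is an isomorphism. Hence $E\simeq K(\Gamma,1)$.*

*Proof.* Let $f_t$ be a loop with null-homotopic track. Since evaluation $E\to M$ is a fibration, we may assume that $f_t(x)=x$ for all $t$. Extend $f_t$ to $h_t$, and lift $h_t$ to an isotopy $\widetilde h_t$ of $\mathbb C$ starting at the identity. Each $\widetilde h_t$ fixes every point over $x$.

Since $G\ne1$, the preimage of $X$ contains a polygonal arc $\gamma:[0,1]\to\mathbb C$ joining two different points over $x$. The map $\widetilde h_1$ fixes this arc pointwise, by uniqueness of lifts. So for $0<s\le1$,
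$$t\longmapsto\widetilde h_t(\gamma(s))-\gamma(0)$$
is a loop in $\mathbb C\setminus\{0\}$. It is constant for $s=1$, so its winding number is zero for every $s$.

Choose an open round disc $B$ about $\gamma(0)$ that projects injectively to $M$. Choose $\varepsilon>0$ with $\widetilde h_t(\gamma[0,\varepsilon])\subset B$ for all $t$. By Lemma 5, the loop $\widetilde h_t\circ\gamma|_{[0,\varepsilon]}$ is null-homotopic in the space of arcs in $B$.

Let $I\subset X$ be the projection of $\gamma[0,\varepsilon]$. Then $f_t|_I$ is null-homotopic in $\operatorname{Emb}(I,M)$. By Theorem 2(b), $f_t$ is null-homotopic in $E$. ∎

We now compute $\Gamma$.

**Surfaces other than $T^2$ and $K^2$.** If $\Gamma\ne1$, then $G$ lies in the centralizer of a nontrivial element, so $G$ is cyclic. Hence $E$ is contractible when $G$ is not cyclic.

If $G$ is cyclic, then $\Gamma$ lies in its centralizer, which is infinite cyclic. Moreover $N$ is an annulus or a Möbius band. Rotating $N$ by its standard circle action gives a loop with nontrivial track. So $\Gamma\cong\mathbb Z$ and $E\simeq S^1$.

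**The torus.** Translations realize every element of $\pi_1T^2$ as a track. So $E\simeq T^2$.

**The Klein bottle.** Write $K^2=\mathbb R^2/\langle a,b\rangle$, where
$$a(u,v)=(u,v+1),\qquad b(u,v)=(u+1,-v).$$
Horizontal translations show that $b^2\in\Gamma$. For $n\ne0$, the centralizer of $a^n$ is the orientation-preserving subgroup $\langle a,b^2\rangle\cong\mathbb Z^2$. By Euler characteristic, the complement of a nonseparating annulus is an annulus, and the complement of an essential separating annulus is two Möbius bands.

Suppose $X$ lies in a nonseparating annulus. We can choose the coordinates so that its core represents $a$. Rotating the annulus gives $a\in\Gamma$. Since $1\ne G\subset\langle a\rangle$, we also have $\Gamma\subset\langle a,b^2\rangle$. Thus $\Gamma\cong\mathbb Z^2$ and $E\simeq T^2$.

Suppose $X$ lies in no such annulus. It suffices to show that $\Gamma\cap\langle a\rangle=1$. For then the nontrivial group $\Gamma$ embeds in $\pi_1K^2/\langle a\rangle\cong\mathbb Z$, and $E\simeq S^1$.

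Assume instead that an isotopy $h_t$ as above has track $a^n$ with $n\ne0$. Then $\pi_1N\cong G\subset\langle a,b^2\rangle$. So $N$ is an orientable proper subsurface with nontrivial abelian fundamental group, that is, an annulus. By hypothesis it separates.

Since $G\ne1$, the polyhedron $X$ contains an essential circle $C$. This circle is a core of $N$, so it splits $K^2$ into two Möbius bands. Take $x\in C$. The map $h_1$ fixes $C$. It cannot exchange the bands, because their cores differ in $H_1(K^2;\mathbb Z_2)$ and $h_1$ is isotopic to the identity.

Since $h_1$ fixes the boundary of each band, it acts trivially on that band's fundamental group $\mathbb Z$. By van Kampen's theorem it acts trivially on $\pi_1K^2$. So $a^n$ is central, contradicting $ba^nb^{-1}=a^{-n}$.

This completes the proof of Theorem 1. ∎

**Remark (the fibrewise form of part 3).** For $G=1$ and $\partial M=\emptyset$, [Y3, Theorem 6.1] says that the equivalences in part 3 can be taken to be fibre homotopy equivalences over $M$, where $E\to M$ is evaluation at $x$. This also follows from our proof.

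The map $\lambda$ is already a map over $M$. If $X$ is an arc and $x$ has parameter $s_0$, replace $\sigma$ by the homotopic map $v\mapsto\bigl(s\mapsto e_y((s-s_0)v/2)\bigr)$, which is also over $M$. By Dold's theorem [D], a fibre-preserving map between fibre bundles over a paracompact base is a fibre homotopy equivalence as soon as it is a homotopy equivalence.
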